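\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[A short proof of the strong law for the range]{A short proof of the strong law for the range of random walk on graphs with spectral dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Okamura's strong law of large numbers for the range of the simple random walk on a graph whose $n$-step return probabilities are uniformly of order $1/n$.
The proof compares the range with the sum of the conditional means of its increments over about $\log n$ blocks of time.
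It needs no second moment estimate for intersections, and it never uses the graph distance.
As a result, the assumptions of Ahlfors regularity and sub-Gaussian heat kernel bounds can be dropped.
The theorem of Dvoretzky and Erd\H{o}s on the square lattice is a special case.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The range $R_n$ of a random walk counts the distinct vertices seen during the first $n$ steps.
For the simple random walk on $\Z^2$, Dvoretzky and Erd\H{o}s \cite{DE} showed that $R_n \sim \pi n/\log n$ almost surely.
Okamura \cite{O19}, continuing his work \cite{O14} on the transient case, extended this law to a class of graphs with spectral dimension two which need not have any symmetry.

The difficult half of these results is the almost sure lower bound, because one has to exclude that the walk occasionally retraces a large part of its past.
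On lattices, the proofs in \cite{DE, JP70} estimate the probability of several large overlaps between pieces of the path; see \cite{F, DGK} for related functionals.
Another route is a sharp bound on the variance of $R_n$ (\cite{JP72, L, LR}), which is also the one taken in the recent paper \cite{BI}.
On graphs, the proof in \cite{O19} has four stages: a weak law and an almost sure bound with half the desired constant; estimates for hitting probabilities in terms of the distance; a second moment bound for self-intersections; and an induction which improves the constant.
The two middle stages require assumptions on the geometry of the graph.

In this paper we replace these stages by one first moment estimate.
If all $i$-step transition probabilities are $O(1/i)$, then a walk of length $\ell$ spends on average only a small fraction of its time in \emph{any} given set with far fewer than $\ell$ vertices, whatever the shape of the set and wherever the walk starts.
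We cut $[0,n]$ into about $\eta \log n$ blocks, where $\eta$ is small.
By the \emph{upper} bound on $R_n$, the whole trace is much smaller than the length of a single block.
So in every block the past has little effect on the conditional mean of the number of new vertices, and this gives the \emph{lower} bound.
One Chernoff bound, valid for every Markov chain, passes from conditional means to $R_n$ in both directions.

The tools are classical.
Counting vertices by their last visits and the renewal identity for return times are used as in \cite{DE, O14, O19}.
The moment bound \eqref{kac} is the argument of Kac and Khas'minskii \cite{Kh}; see \cite[Lemma 3.1]{LR} for a version for ranges.
Cutting time into blocks is standard in the study of deviations of the range, for example in \cite{BCR}.
The closest idea we know is due to Asselah and Schapira \cite{AS}, who treat downward deviations on $\Z^d$, $d \ge 3$, by combining blocks with a Doob-type decomposition.
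Our contribution is the observation that in spectral dimension two the cardinality of the past trace alone controls the predictable part, with the sharp constant.

\subsection{Framework and main results}

Throughout, $G$ is an infinite, connected, simple graph whose degrees are at most $\Delta < \infty$.
We write $(S_n)_{n \ge 0}$ for the simple random walk on $G$, and $P^x$ and $E^x$ for its law and expectation when $S_0 = x$.
Put $\F_n := \sigma(S_0, \dots, S_n)$ and
\[ p_n(x,y) := P^x(S_n = y), \quad T_x := \inf\{k \ge 1 : S_k = x\}, \quad R_n := |\{S_0, \dots, S_n\}|. \]
We abbreviate $a_n := n/\log n$.
The next two definitions are from \cite{O19}.

\begin{Def}
The graph $G$ is \emph{uniformly weakly recurrent} if, for some constants $c, C > 0$,
\begin{equation}\label{uwr}
c \le n\bigl(p_n(x,x) + p_{n+1}(x,x)\bigr) \le C, \qquad n \ge 1, \ x \in G.
\end{equation}
\end{Def}

\begin{Def}
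With $q_-(n) := \inf_x P^x(T_x > n)$ and $q_+(n) := \sup_x P^x(T_x > n)$, set
\[ r_{\inf} := \liminf_{n \to \infty} q_-(n) \log n, \qquad r_{\sup} := \limsup_{n \to \infty} q_+(n) \log n. \]
\end{Def}

Under \eqref{uwr} both numbers are positive and finite; see Lemma \ref{basic}.

\begin{Thm}[Law of large numbers]\label{main}
Let $G$ be uniformly weakly recurrent.\\
(i) For every $\epsilon > 0$ there is $\gamma > 0$ such that, for all large $n$,
\[ \sup_{x \in G} P^x\left( \frac{R_n}{a_n} \notin (r_{\inf} - \epsilon,\, r_{\sup} + \epsilon) \right) \le n^{-\gamma}. \]
(ii) For every $x \in G$,
\[ r_{\inf} \le \liminf_{n \to \infty} \frac{R_n}{a_n} \le \limsup_{n \to \infty} \frac{R_n}{a_n} \le r_{\sup}, \quad P^x\textup{-a.s.} \]
(iii) For every $x \in G$,
\[ r_{\inf} \le \liminf_{n \to \infty} \frac{E^x[R_n]}{a_n} \le \limsup_{n \to \infty} \frac{E^x[R_n]}{a_n} \le r_{\sup}. \]
\end{Thm}

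This contains Theorems 1.3 and 1.4 of \cite{O19}.
There, \eqref{uwr} alone yields the almost sure lower bound $r_{\inf}/2$.
The bound $r_{\inf}$ is obtained when $G$ is moreover Ahlfors $d$-regular and has sub-Gaussian heat kernel upper bounds with walk dimension $d$, by showing that the lower tail in (i) is $O((\log n)^{-3/2})$.
For a finer study of that tail on $\Z^2$, see \cite{LV}.

The next statement is Theorem 1.5 of \cite{O19}, again with \eqref{uwr} as the only assumption.

\begin{Thm}\label{const}
Let $G$ be uniformly weakly recurrent.
There are constants $c_{\inf} \le c_{\sup}$ in $[r_{\inf}, r_{\sup}]$ such that, for every $x \in G$,
\[ \liminf_{n \to \infty} \frac{R_n}{a_n} = c_{\inf} \quad \text{and} \quad \limsup_{n \to \infty} \frac{R_n}{a_n} = c_{\sup}, \quad P^x\textup{-a.s.} \]
Moreover, $c_{\inf} \le \liminf_{n \to \infty} E^x[R_n]/a_n$.
\end{Thm}

We do not revisit the results of \cite{O19} on finite modifications of $\Z^2$, fluctuating means and lamplighter walks.

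Section 2 contains the whole proof of Theorem \ref{main}.
Theorem \ref{const} is deduced in Section 3, and Section 4 gives two examples.
The appendix, which the two theorems do not need, covers a remark in \cite{O19} about general Markov chains.

\section{Proof of Theorem \ref{main}}

We begin with two standard consequences of \eqref{uwr}.

\begin{Lem}\label{basic}
(i) The walk is recurrent, and $0 < r_{\inf} \le r_{\sup} < \infty$.\\
(ii) There is $C_1$ such that $p_n(x,y) \le C_1/n$ for all $n \ge 1$ and $x, y \in G$.
\end{Lem}

\begin{proof}
(i) Let $g_n(x) := \sum_{k=0}^n p_k(x,x)$.
By \eqref{uwr}, $(c/2) \log n \le g_n(x) \le 1 + C + C\log n$, so the walk is recurrent.
Splitting according to the last visit to $x$ up to time $N$ gives
$\sum_{k=0}^N p_k(x,x) P^x(T_x > N-k) = 1$.
Taking $N = n$, and then $N = (b+1)n$ with an integer $b \ge 1$, we get
\begin{equation}\label{renewal}
P^x(T_x > n)\, g_n(x) \le 1 \le P^x(T_x > n)\, g_{bn}(x) + C/b.
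\end{equation}
The first inequality gives $r_{\sup} \le 2/c$. The second, with $b > C$, gives $r_{\inf} > 0$.

(ii) By reversibility and the Cauchy--Schwarz inequality, for $k \ge 1$,
\[ \frac{p_{2k}(x,y)}{\deg(y)} = \sum_z \frac{p_k(x,z)\, p_k(y,z)}{\deg(z)}
\le \left( \frac{p_{2k}(x,x)}{\deg(x)} \, \frac{p_{2k}(y,y)}{\deg(y)} \right)^{1/2} \le \frac{C}{2k}. \]
Since $p_{2k+1}(x,y) \le \sup_z p_{2k}(z,y)$, we may take $C_1 := \max\{1, 2\Delta C\}$.
\end{proof}

For a block length $\ell \ge 1$ and $j \ge 1$, let
\[ X_j := R_{j\ell} - R_{(j-1)\ell}, \qquad \mu_j := E^x[X_j \mid \F_{(j-1)\ell}], \qquad m_\ell := \sup_{y \in G} E^y[R_\ell]. \]
Thus $X_j$ is the number of vertices discovered in the $j$-th block.
The key step is the lower bound in (ii) below, which involves the past only through the size of its trace.

\begin{Lem}\label{mean}
(i) For every $y \in G$, $\ell q_-(\ell) \le E^y[R_\ell] \le m_\ell \le (r_{\sup} + o(1))\, a_\ell$ as $\ell \to \infty$.\\
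(ii) Almost surely, for every $j \ge 1$,
\[ \ell q_-(\ell) \left( 1 - 2\sqrt{C_1 R_{(j-1)\ell}/\ell} \right) \le \mu_j \le m_\ell. \]
\end{Lem}

\begin{proof}
Let $A \subset G$ be finite. Counting each vertex at its last visit up to time $\ell$, we have
\begin{equation}\label{last}
E^y\bigl[\, |\{S_0, \dots, S_\ell\} \setminus A| \,\bigr] = \sum_{i=0}^{\ell} \sum_{z \notin A} p_i(y,z)\, P^z(T_z > \ell - i).
\end{equation}
For $A = \emptyset$ the right side lies between $\ell q_-(\ell)$ and $\sum_{k=0}^\ell q_+(k)$.
This proves (i), because $\sum_{k=2}^\ell 1/\log k \sim a_\ell$.

By the Markov property, $\mu_j$ is the value of \eqref{last} at $y = S_{(j-1)\ell}$ and $A = \{S_0, \dots, S_{(j-1)\ell}\}$.
Hence $\mu_j \le m_\ell$ and, writing $p_i(y,A) := \sum_{z \in A} p_i(y,z)$,
\begin{equation}\label{mu-lower}
\mu_j \ge q_-(\ell) \left( \ell - \sum_{i=1}^{\ell} p_i(y,A) \right).
\end{equation}
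By Lemma \ref{basic} (ii), $p_i(y,A) \le \min\{1, C_1|A|/i\} \le \sqrt{C_1|A|/i}$.
So the sum in \eqref{mu-lower} is at most $2\sqrt{C_1 |A| \ell}$, and (ii) follows.
\end{proof}

The next lemma uses only the Markov property.

\begin{Lem}\label{conc}
For all $x \in G$, integers $\ell, L \ge 1$ and $\eta \in (0,1)$,
\[ P^x\left( \Bigl| \sum_{j=1}^L (X_j - \mu_j) \Bigr| \ge \eta L m_\ell \right) \le 2\exp(-\eta^2 L/8). \]
\end{Lem}

\begin{proof}
Let $I_i$ be the indicator that $S_i \notin \{S_0, \dots, S_{i-1}\}$, and let $U_i := \sum_{k=i}^{\ell} I_k$.
Then $U_0 = R_\ell$, $U_{\ell+1} = 0$ and $U_i \le |\{S_i, \dots, S_{i+\ell}\}|$.
For an integer $p \ge 2$ it follows that
\[ R_\ell^p = \sum_{i=0}^{\ell} (U_i^p - U_{i+1}^p) \le p \sum_{i=0}^{\ell} I_i\, |\{S_i, \dots, S_{i+\ell}\}|^{p-1}. \]
The Markov property at time $i$ gives $E^y[R_\ell^p] \le p\, m_\ell \sup_z E^z[R_\ell^{p-1}]$, and therefore
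\begin{equation}\label{kac}
\sup_{y \in G} E^y[R_\ell^p] \le p!\, m_\ell^p.
\end{equation}
Since $0 \le X_j \le |\{S_{(j-1)\ell}, \dots, S_{j\ell}\}|$, expanding the exponential yields, for $|\theta| \le 1/2$,
\[ E^x\left[ e^{\theta X_j/m_\ell} \,\middle|\, \F_{(j-1)\ell} \right]
\le 1 + \frac{\theta \mu_j}{m_\ell} + \sum_{p \ge 2} |\theta|^p
\le \exp\left( \frac{\theta \mu_j}{m_\ell} + 2\theta^2 \right). \]
By successive conditioning, $E^x[\exp(\theta \sum_{j=1}^L (X_j - \mu_j)/m_\ell)] \le \exp(2\theta^2 L)$.
Now apply Markov's inequality with $\theta = \pm \eta/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Choose $\eta \in (0,1)$ so small that $\kappa := \sqrt{8 C_1 r_{\sup} \eta}$ satisfies $\kappa < 1$ and $\kappa r_{\inf} + \eta r_{\sup} < \epsilon$.
For large $n$, let
\[ L := \lfloor \eta \log n \rfloor, \qquad \ell := \lfloor n/L \rfloor. \]
Then $L a_\ell \sim a_n$ and $a_n \sim \eta \ell$.
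All the terms $o(1)$ below are deterministic and do not depend on $x$.
By Lemma \ref{mean} (i) and the definition of $r_{\inf}$,
\begin{equation}\label{scale}
L m_\ell \le (r_{\sup} + o(1))\, a_n, \qquad L \ell q_-(\ell) \ge (r_{\inf} - o(1))\, a_n.
\end{equation}
The sum $\sum_{j=1}^L X_j = R_{L\ell} - 1$ differs from $R_n$ by at most $L = o(a_n)$.
So by Lemma \ref{conc}, outside an event of probability at most $2\exp(-\eta^2 L/8)$,
\begin{equation}\label{good}
\Bigl| R_n - \sum_{j=1}^L \mu_j \Bigr| \le (\eta r_{\sup} + o(1))\, a_n.
\end{equation}

Consider a path for which \eqref{good} holds. Since $\mu_j \le m_\ell$,
\begin{equation}\label{upper}
R_n \le \bigl((1 + \eta)\, r_{\sup} + o(1)\bigr)\, a_n.
\end{equation}
In particular, if $n$ is large, then $R_{(j-1)\ell} \le R_n \le 2 r_{\sup} \eta \ell$ for all $j \le L$.
Lemma \ref{mean} (ii), which holds path by path, now gives $\mu_j \ge (1 - \kappa)\, \ell q_-(\ell)$ for all $j \le L$.
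By \eqref{scale} and \eqref{good},
\begin{equation}\label{lower}
R_n \ge \bigl((1 - \kappa)\, r_{\inf} - \eta r_{\sup} - o(1)\bigr)\, a_n.
\end{equation}
By the choice of $\eta$, \eqref{upper} and \eqref{lower} prove (i) with $\gamma := \eta^3/9$.

(ii) Let $n_k := \lfloor \exp(\sqrt{k}) \rfloor$.
Since $\sum_k n_k^{-\gamma} < \infty$ for every $\gamma > 0$, (i) and the Borel--Cantelli lemma give the assertion along $(n_k)_k$.
It extends to all $n$ because $R_n$ is non-decreasing and $n_{k+1}/n_k \to 1$.

(iii) This follows from Lemma \ref{mean} (i).
\end{proof}

\section{Proof of Theorem \ref{const}}

We use the usual argument that shift-invariant functionals of a recurrent chain are constant.

\begin{proof}[Proof of Theorem \ref{const}]
Let $Z$ be either $\liminf_n R_n/a_n$ or $\limsup_n R_n/a_n$, and let $h(y) := E^y[Z]$.
By Theorem \ref{main} (ii), $Z \in [r_{\inf}, r_{\sup}]$ almost surely.
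Deleting the first $k$ steps of the path changes the range by at most $k$, and $a_{n+k} \sim a_n$, so it does not change $Z$.
By the Markov property and martingale convergence,
\[ h(S_k) = E^x[Z \mid \F_k] \to Z, \quad P^x\text{-a.s.} \]
The walk visits every vertex infinitely often, so $Z = h(y)$ holds $P^x$-a.s.\ for all $x$ and $y$.
Thus $Z$ is almost surely a constant which does not depend on $x$.
The last assertion follows from Fatou's lemma.
\end{proof}

\section{Examples}

\begin{Exa}[The square lattice]
On $\Z^2$, $p_{2k}(x,x) = 16^{-k}\binom{2k}{k}^2 \sim 1/(\pi k)$ and $p_{2k+1}(x,x) = 0$.
So \eqref{uwr} holds and $g_n(x) \sim (\log n)/\pi$.
Letting $n \to \infty$ and then $b \to \infty$ in \eqref{renewal}, we find $r_{\inf} = r_{\sup} = \pi$.
Theorem \ref{main} (ii) is then the strong law of \cite{DE}.
\end{Exa}

\begin{Exa}[Graphs with sub-Gaussian estimates]
Theorem 1.5 of \cite{O19} assumes that the balls $B(x,r)$ have volume comparable to $r^d$, and that two-sided sub-Gaussian estimates hold with walk dimension $d$.
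On the diagonal these estimates say that $p_n(x,x) + p_{n+1}(x,x)$ is comparable to $1/|B(x, n^{1/d})|$, hence to $1/n$, uniformly in $x$.
So \eqref{uwr} holds, and Theorems \ref{main} and \ref{const} apply.
Fractal graphs of this kind are described in \cite[Section 7.2]{O19}.
\end{Exa}

\appendix

\section{General Markov chains}

It is remarked in \cite{O19} that Theorem 1.3 of that paper, the version with $r_{\inf}/2$, remains true for any Markov chain satisfying \eqref{uwr}.
The lemmas above give this as well.

\begin{Prop}
For a Markov chain on a countable set which satisfies \eqref{uwr}, Theorem \ref{main} (iii) and the upper bound in Theorem \ref{main} (ii) hold.
Moreover, for every $\epsilon > 0$,
\begin{equation}\label{weak}
\sup_x P^x\bigl(R_n \le (r_{\inf} - \epsilon)\, a_n\bigr) = O\bigl((\log n)^{-3/5}\bigr),
\end{equation}
and $\liminf_n R_n/a_n \ge r_{\inf}/2$ almost surely.
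\end{Prop}

\begin{proof}
In Section 2, the graph structure entered only through Lemma \ref{basic} (ii), which served only to bound the sum in \eqref{mu-lower}.
This proves the first sentence.

Now take $L := \lfloor (\log n)^{1/5} \rfloor$ and $\ell := \lfloor n/L \rfloor$.
Let $D \ge 0$ be the total over $j \le L$ of the sums in \eqref{mu-lower}, so that $\sum_{j=1}^L \mu_j \ge q_-(\ell)(L\ell - D)$.
For $t \le n$ and $i \ge 1$, splitting according to the first visit to $S_{t+i}$ gives
\[ P^x(S_{t+i} \in \{S_0, \dots, S_t\}) = \sum_{s=0}^t E^x\bigl[I_s\, p_{t+i-s}(S_s, S_s)\bigr] \le \frac{C m_n}{i}. \]
Since $\min\{1,u\} \le u^{3/4}$, we obtain
\[ E^x[D] \le 4 L\ell\, (C m_n/\ell)^{3/4} = O\bigl(n (\log n)^{-3/5}\bigr). \]
Fix $\eta \in (0,1)$.
The estimates \eqref{scale} remain valid.
By Markov's inequality and Lemma \ref{conc}, both $D \le \eta L \ell$ and \eqref{good} hold outside an event of probability $O((\log n)^{-3/5})$.
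Together they give \eqref{lower} with $\eta$ in place of $\kappa$, and taking $\eta$ small proves \eqref{weak}.

If $R_{2n} \le (r_{\inf} - \epsilon) a_n$, then each half of the path visits at most that many states.
By the Markov property and \eqref{weak}, this has probability $O((\log n)^{-6/5})$, which is summable along $n = \lfloor \rho^k \rfloor$ for every $\rho > 1$.
The Borel--Cantelli lemma and monotonicity give $\liminf_n R_n/a_n \ge (r_{\inf} - \epsilon)/(2\rho)$ almost surely.
Let $\epsilon \downarrow 0$ and $\rho \downarrow 1$.
\end{proof}

\end{document}
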